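\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{A Short Proof of the Area Bound for Spheres in Sol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
Give Sol its standard metric $e^{-2z}dx^2+e^{2z}dy^2+dz^2$.
Schwartz showed that for large $r$ the sphere of radius $r$ has area
less than $20\pi e^r$. We give a short proof of this bound, valid for
every $r>0$. It rests on one gradient calculation and Bishop's
comparison inequality. With a little more work we show that the area
is asymptotic to $2\pi^2e^r$.
\end{abstract}

\section{Introduction}

The Thurston geometry Sol is the space $\R^3$ with the homogeneous
metric
\begin{equation}
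e^{-2z}dx^2+e^{2z}dy^2+dz^2.
\end{equation}
Its geodesics were analyzed by Grayson [{\bf G\/}] and Troyanov
[{\bf T1\/}], [{\bf T2\/}], and its cut locus was determined by
Coiculescu and Schwartz [{\bf CS\/}].

Write $V_r$ for the volume of a metric ball of radius $r$, and $A_r$
for the area of a metric sphere of radius $r$. Area means
$2$-dimensional Hausdorff measure, which is the Riemannian area on
smooth surfaces. Schwartz [{\bf S\/}] proved that $A_r<20\pi e^r$
for all sufficiently large $r$. His paper also records earlier bounds
$V_r=O(r^2e^r)$, due to Kopczy\'nski, and $V_r=O(re^r)$, due to
Troyanov. Garc\'ia-Lara [{\bf GL\/}] obtains bounds of the latter
kind for a family of groups containing Sol. Fujiwara [{\bf Fu\/}]
deduces $V_r=O(e^r)$ from Schwartz's theorem and applies this to
maximal operators.

The proof in [{\bf S\/}], the only earlier one we know, projects the
sphere to the three coordinate planes. To control the images and
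multiplicities of the projections it uses the description of the cut
locus, elliptic integrals, and a long analysis of a system of ODEs.
We prove the bound without these tools, and for all radii.

\begin{theorem}
\label{main}
$A_r<20\pi e^r$ for every $r>0$.
\end{theorem}

The method also finds the true growth rate, which appears to be new.

\begin{theorem}
\label{sharp}
Both $e^{-r}A_r$ and $e^{-r}V_r$ tend to $2\pi^2$ as $r\to\infty$.
\end{theorem}

\noindent
{\bf Remarks:\/} \newline
(i) Our proofs use no result from the papers above. What we quote is
textbook Riemannian geometry, stated in \S \ref{polar}. \newline
(ii) Theorem \ref{sharp} is not needed for Theorem \ref{main}.
\medskip

Our plan is to bound the volume first and then deduce the bound on
area. The deduction is the usual Bishop--Gromov argument, and depends
only on a lower bound for the Ricci curvature.

\begin{lemma}[Comparison]
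\label{comparison}
For $0\leq a<r$ we have
$$
A_r\leq 4\pi\sinh^2 r, \hskip 30pt
A_r\int_a^r\frac{\sinh^2t}{\sinh^2r}\,dt\leq V_r-V_a.
$$
\end{lemma}

The part which is special to Sol is the following.

\begin{lemma}[Volume]
\label{volume}
$V_r\leq 8\pi^2e^{r-1}$ for $r\geq 1$.
\end{lemma}

Here is the idea behind the Volume Lemma. The planes $y=0$ and $x=0$
are hyperbolic. Let $d_1$ and $d_2$ be the distances from the origin
to the projections of $(x,y,z)$ into these planes. The distance from
the origin to $(x,y,z)$ is known to be $d_1+d_2-|z|$ up to a bounded
error. See Ferragut [{\bf Fe\/}], and see [{\bf BSW\/}], [{\bf W\/}]
for earlier estimates and for the analogous formula in Diestel--Leader
graphs. We replace this expression by the smooth function
\begin{equation}
\label{idea}
g=\frac{\cosh d_1\cosh d_2}{\cosh z}.
\end{equation}
It turns out that $\log g$ is $1$-Lipschitz. This traps each ball in
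a region whose volume is an elementary integral.

\medskip
\noindent
{\bf Proof of Theorem \ref{main}:\/}
If $e^r\leq 20$, then
$A_r\leq 4\pi\sinh^2r<\pi e^{2r}\leq 20\pi e^r$.
Suppose that $e^r>20$. The function $r/\sinh^2r$ is decreasing, and at
$r=\log 20$ it is less than $3/9^2=1/27$. Hence
$$
\int_0^r\frac{\sinh^2t}{\sinh^2r}\,dt
=\frac{\sinh r\cosh r-r}{2\sinh^2r}
>\frac12\bigg(1-\frac1{27}\bigg)=\frac{13}{27}.
$$
The two lemmas, with $a=0$, give
$$
A_r\leq\frac{27}{13}V_r\leq
\frac{27}{13}\times\frac{8\pi}{e}\times\pi e^r
<2.1\times 9.3\times\pi e^r<20\pi e^r.
$$
This proves the theorem.
\endproof

The remaining sections do the following.
\begin{itemize}
\item In \S 2 we compute the Ricci curvature and prove the Comparison
Lemma.
\item In \S 3 we prove the Volume Lemma, which completes the proof of
Theorem \ref{main}.
\item In \S 4 we prove Theorem \ref{sharp}.
\end{itemize}

\section{Preliminaries}

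\subsection{The Metric and its Curvature}

The maps $(x,y,z)\to(e^{z_0}x+x_0,e^{-z_0}y+y_0,z+z_0)$ are
isometries. So Sol is homogeneous, hence complete, and we may center
the closed ball $B_r$ and the sphere ${\cal S}_r$ at the origin $o$.
The reflections $x\to-x$ and $y\to-y$, and the map
$(x,y,z)\to(y,x,-z)$, are isometries fixing $o$. The volume element is
$dx\,dy\,dz$.

The vector fields
$$
X=e^z\partial_x,\hskip 25pt Y=e^{-z}\partial_y,\hskip 25pt
Z=\partial_z
$$
are orthonormal, with $[Z,X]=X$, $[Z,Y]=-Y$ and $[X,Y]=0$. By the
Koszul formula, the nonzero covariant derivatives among them are
$$
\nabla_XX=Z,\hskip 15pt \nabla_XZ=-X,\hskip 15pt
\nabla_YY=-Z,\hskip 15pt \nabla_YZ=Y.
$$
These give the sectional curvatures $K(X,Y)=1$ and
$K(X,Z)=K(Y,Z)=-1$. The two reflections force the Ricci tensor at $o$
to be diagonal in this frame, so its eigenvalues are $0,0,-2$. Thus
${\rm Ric}\geq-2$ everywhere.

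\subsection{Polar Coordinates}
\label{polar}

Let $S^2$ be the unit sphere in the tangent space at $o$. For
$\theta\in S^2$, let $c(\theta)\in(0,\infty]$ be the supremum of the
times up to which the geodesic $t\to\exp(t\theta)$ minimizes distance.
Let $J(t,\theta)\geq0$ be the area Jacobian of the smooth map
$\theta\to\exp(t\theta)$. The following facts hold in any complete
Riemannian $3$-manifold. See [{\bf C\/}, Chapter III] for the first
two and [{\bf F\/}, \S 3.2] for the third.

\begin{enumerate}
\item {\it Polar coordinates.\/} The function $c$ is continuous,
$\exp$ is injective on the set $\{t\theta:\ 0\leq t<c(\theta)\}$, and
$$
V_r=\int_{S^2}\int_0^{\min(r,c(\theta))}J(t,\theta)\,dt\,d\theta.
$$

\item {\it Bishop's inequality.\/} If ${\rm Ric}\geq-2$, then
$J(t,\theta)/\sinh^2t$ is non-increasing for $0<t\leq c(\theta)$, and
tends to $1$ as $t\to0$.

\item {\it The area formula.\/} For a Borel set $U\subset S^2$, the
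area of $\exp(rU)$ is at most $\int_UJ(r,\theta)\,d\theta$. Equality
holds if $\exp$ is injective on $rU$.
\end{enumerate}

\subsection{Proof of the Comparison Lemma}

Let $U=\{\theta:\ c(\theta)\geq r\}$. Every point is joined to $o$ by
a minimizing geodesic, so ${\cal S}_r=\exp(rU)$. By Fact 3,
$$
A_r\leq\int_UJ(r,\theta)\,d\theta.
$$
Fact 2 gives $J(r,\theta)\leq\sinh^2r$ on $U$, and this proves the
first inequality. For the second, Facts 1 and 2 give
$$
V_r-V_a\geq\int_U\int_a^rJ(t,\theta)\,dt\,d\theta
\geq\int_UJ(r,\theta)\,d\theta\times
\int_a^r\frac{\sinh^2t}{\sinh^2r}\,dt.
$$
The first factor on the right is at least $A_r$.
\endproof

\section{The Volume Bound}

\subsection{The Gradient Lemma}

Define
\begin{equation}
\label{coords}
u=\frac{x}{\sqrt{1+e^{2z}}},\hskip 25pt
v=\frac{y}{\sqrt{1+e^{-2z}}},\hskip 25pt
w=\sinh z,
\end{equation}
and
\begin{equation}
\label{gdef}
Q=(1+u^2)(1+v^2),\hskip 30pt g=Q\cosh z.
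\end{equation}
This is the function in Equation \ref{idea}, because
$\cosh d_1=(1+u^2)\cosh z$ and $\cosh d_2=(1+v^2)\cosh z$. We will
only use Equation \ref{gdef}.

\begin{lemma}[Gradient]
$\|\nabla g\|^2=g^2-(1-u^2v^2)^2$.
\end{lemma}

\startproof
Put $\sigma=e^{2z}/(1+e^{2z})$ and $\tau=e^{-2z}/(1+e^{-2z})$. Then
$$
\sigma+\tau=1,\hskip 20pt \sigma-\tau=\tanh z,\hskip 20pt
4\sigma\tau=1/\cosh^2z.
$$
From Equation \ref{coords} we have $Yu=Xv=0$ and
$$
Xu=\sqrt\sigma,\hskip 20pt Yv=\sqrt\tau,\hskip 20pt
Zu=-\sigma u,\hskip 20pt Zv=\tau v.
$$
Write $u=\tan(\alpha/2)$ and $v=\tan(\beta/2)$. Thus
$$
\sin\alpha=\frac{2u}{1+u^2},\hskip 30pt
\cos\alpha=1-\frac{2u^2}{1+u^2},
$$
and likewise for $\beta$. The function
$f=\log g=\log(1+u^2)+\log(1+v^2)+\log\cosh z$ has derivatives
$$
Xf=\sqrt\sigma\sin\alpha,\hskip 20pt
Yf=\sqrt\tau\sin\beta,\hskip 20pt
Zf=\sigma\cos\alpha-\tau\cos\beta.
$$
Using $\sigma-\sigma^2=\tau-\tau^2=\sigma\tau$, we get
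\begin{align*}
\|\nabla f\|^2
&=\sigma\sin^2\alpha+\tau\sin^2\beta
+(\sigma\cos\alpha-\tau\cos\beta)^2\\
&=1-\sigma\tau(\cos\alpha+\cos\beta)^2.
\end{align*}
Since $\cos\alpha+\cos\beta=2(1-u^2v^2)/Q$, this equals
$1-(1-u^2v^2)^2/g^2$. Now multiply by $g^2$.
\endproof

\begin{lemma}
\label{trap}
If $r\geq1$, then $g\leq2e^{r-1}$ on $B_r$.
\end{lemma}

\startproof
Let $p\in B_r$. We may assume that $g(p)>2$. Consider $g$ as a
function of arc length $t$ along a minimizing geodesic from $o$ to
$p$. We have $g=1$ at $t=0$ and $g>1$ afterwards. Let $t_0$ be the
first time at which $g=2$.

Equation \ref{gdef} gives $g\geq1+u^2v^2$. So on $(0,t_0]$ we have
$1-u^2v^2\geq2-g\geq0$, and by the Gradient Lemma
$$
(g')^2\leq g^2-(2-g)^2=4(g-1).
$$
Thus $\sqrt{g-1}$ goes from $0$ to $1$ with derivative at most $1$.
Hence $t_0\geq1$. The Gradient Lemma also gives $g'\leq g$ at all
times, so $g(p)\leq2e^{r-t_0}\leq2e^{r-1}$.
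\endproof

\subsection{Proof of the Volume Lemma}

The map $(x,y,z)\to(u,v,w)$ is a diffeomorphism of $\R^3$. Its
Jacobian matrix is triangular, with determinant
$$
\frac{\cosh z}{\sqrt{(1+e^{2z})(1+e^{-2z})}}=\frac12.
$$
So the volume element of Sol is $2\,du\,dv\,dw$. For $\lambda>0$, the
region
$$
\Omega_\lambda=\{(u,v,w):\ |w|\,Q\leq\lambda\}
$$
has volume
\begin{equation}
\label{omega}
{\rm vol}(\Omega_\lambda)=
2\int_{\R^2}\frac{2\lambda\,du\,dv}{(1+u^2)(1+v^2)}=4\pi^2\lambda.
\end{equation}
Since $|w|\leq\cosh z$, Lemma \ref{trap} puts $B_r$ inside
$\Omega_\lambda$ for $\lambda=2e^{r-1}$. Hence
$V_r\leq8\pi^2e^{r-1}$.
\endproof

The proof of Theorem \ref{main} is now complete.

\section{The Sharp Constant}

\subsection{Distances in the Hyperbolic Planes}

Let $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$ be points of Sol at distance
$d$, with $h=z_2-z_1\geq0$. Put
$$
P_x=e^{-2z_2}(x_2-x_1)^2,\hskip 30pt P_y=e^{2z_1}(y_2-y_1)^2.
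$$

\begin{lemma}
\label{hyp}
We have $e^{d-h}\geq1+\max(P_x,P_y)$. If $x_1=x_2$ or $y_1=y_2$, then
also $e^{d-h}\leq1+\max(P_x,P_y)+e^{-2h}$.
\end{lemma}

\startproof
The map $(x,y,z)\to(x,e^z)$ to the hyperbolic upper half plane does
not increase lengths, and it restricts to an isometry on each plane
$y={\rm const}$. So the distance $\delta$ between the images of our
points satisfies $\delta\leq d$, with equality if $y_1=y_2$. The
distance formula in the upper half plane reads
$$
2\cosh\delta=2\cosh h+e^hP_x.
$$
Hence $\delta\geq h$ and $e^{\delta-h}=1+P_x+e^{-2h}-e^{-\delta-h}$.
This lies between $1+P_x$ and $1+P_x+e^{-2h}$. The map
$(x,y,z)\to(y,e^{-z})$ handles $P_y$ in the same way.
\endproof

\subsection{The Distance Lemma}

\begin{lemma}[Distance]
Let $p=(x,y,z)$ vary so that $u$ and $v$ stay fixed and
$|z|\to\infty$. Then $e^{d(o,p)-|z|}\to Q$.
\end{lemma}

\startproof
The isometry $(x,y,z)\to(y,x,-z)$ swaps $u$ and $v$, so we may assume
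that $z\to+\infty$. Then $e^{-z}x\to u$ and $y\to v$. For a point
$m=(\xi,\eta,z/2)$, put
$$
D_1=e^{d(o,m)-z/2},\hskip 30pt D_2=e^{d(m,p)-z/2}.
$$
First take $m=(0,y,z/2)$. The triangle inequality and Lemma \ref{hyp}
give
\begin{equation}
\label{upper}
e^{d(o,p)-z}\leq D_1D_2\leq(1+y^2+e^{-z})(1+e^{-2z}x^2+e^{-z})\to Q.
\end{equation}
Next take $m$ on a minimizing geodesic from $o$ to $p$, so that
$e^{d(o,p)-z}=D_1D_2$. Lemma \ref{hyp} gives
$$
D_1\geq1+\max\big(e^{-z}\xi^2,\ \eta^2\big),\hskip 15pt
D_2\geq1+\max\big(e^{-2z}(x-\xi)^2,\ e^z(y-\eta)^2\big).
$$
Both $D_1$ and $D_2$ are at least $1$, and their product is bounded by
Equation \ref{upper}. So $e^{-z}\xi^2$ and $e^z(y-\eta)^2$ are
bounded. Hence $e^{-z}\xi\to0$ and $\eta\to v$. Therefore
$$
e^{d(o,p)-z}\geq(1+\eta^2)\big(1+e^{-2z}(x-\xi)^2\big)\to Q.
$$
Together with Equation \ref{upper}, this proves the lemma.
\endproof

\subsection{Proof of Theorem \ref{sharp}}

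We treat the volume first. Working in the coordinates $(u,v,w)$, let
$$
K_r=\{(u,v,w):\ (u,v,e^rw)\in B_r\}.
$$
Then ${\rm vol}(K_r)=e^{-r}V_r$. By Lemma \ref{trap}, all the sets
$K_r$ with $r\geq1$ lie in $\Omega_{2/e}$, which has finite volume.

Fix $(u,v,w)$ with $w\neq0$, and let $p_r$ be the point with
coordinates $(u,v,e^rw)$. Its height $z_r$ satisfies
$\sinh z_r=e^rw$, so $e^{|z_r|-r}\to2|w|$. By the Distance Lemma,
$$
e^{d(o,p_r)-r}\to2|w|\,Q.
$$
So the indicator function of $K_r$ converges almost everywhere to that
of $\Omega_{1/2}$. Dominated convergence and Equation \ref{omega} give
\begin{equation}
\label{vlimit}
e^{-r}V_r\to{\rm vol}(\Omega_{1/2})=2\pi^2.
\end{equation}

To pass to the area, we use the classical Tauberian device of
comparing a density with its averages over short intervals. Fix
$\epsilon>0$. The Comparison Lemma with $a=r-\epsilon$, together with
Equation \ref{vlimit}, gives
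$$
\limsup_{r\to\infty}e^{-r}A_r\leq
\frac{2\pi^2(1-e^{-\epsilon})}{(1-e^{-2\epsilon})/2}
=\frac{4\pi^2}{1+e^{-\epsilon}}.
$$
For the lower bound, let $U'=\{\theta:\ c(\theta)>r\}$. The
exponential map sends $rU'$ injectively into ${\cal S}_r$. So Facts
1--3 of \S \ref{polar} give
$$
V_{r+\epsilon}-V_r
=\int_{U'}\int_r^{\min(r+\epsilon,c(\theta))}J(t,\theta)\,dt\,d\theta
\leq A_r\int_r^{r+\epsilon}\frac{\sinh^2t}{\sinh^2r}\,dt.
$$
Using Equation \ref{vlimit} again, we get
$$
\liminf_{r\to\infty}e^{-r}A_r\geq
\frac{2\pi^2(e^{\epsilon}-1)}{(e^{2\epsilon}-1)/2}
=\frac{4\pi^2}{1+e^{\epsilon}}.
$$
Letting $\epsilon\to0$ shows that $e^{-r}A_r\to2\pi^2$.
\endproof

\section{References}

\begingroup
\parindent 0pt
\parskip 8pt

[{\bf BSW\/}] S. Brofferio, M. Salvatori, and W. Woess,
{\it Brownian motion and harmonic functions on Sol$(p,q)$\/},
arXiv:1105.4430 (2011).

[{\bf C\/}] I. Chavel, {\it Riemannian Geometry: A Modern
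Introduction\/}, 2nd edition, Cambridge University Press (2006).

[{\bf CS\/}] M. P. Coiculescu and R. E. Schwartz, {\it The spheres of
Sol\/}, Geom. Topol. {\bf 26} (2022); arXiv:1911.04003.

[{\bf F\/}] H. Federer, {\it Geometric Measure Theory\/}, Springer
(1969).

[{\bf Fe\/}] T. Ferragut, {\it Geodesics and visual boundary of
horospherical products\/}, arXiv:2009.04698 (2020).

[{\bf Fu\/}] K. Fujiwara, {\it Counterexamples to Hardy--Littlewood
maximal inequalities on solvable groups\/}, arXiv:2610.08121 (2026).

[{\bf G\/}] M. Grayson, {\it Geometry and Growth in Three
Dimensions\/}, Ph.D. thesis, Princeton University (1983).

[{\bf GL\/}] R. I. Garc\'ia-Lara, {\it Volume entropy of a family of
rank one, split-solvable Lie groups of Abelian type\/},
arXiv:2410.10631 (2024).

[{\bf S\/}] R. E. Schwartz, {\it On area growth in Sol\/},
arXiv:2004.10622 (2020).

[{\bf T1\/}] M. Troyanov, {\it L'horizon de SOL\/}, Exposition. Math.
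{\bf 16} (1998), 441--479.

[{\bf T2\/}] M. Troyanov, {\it The choreography of geodesics in
SOL\/}, arXiv:2601.03726 (2026).

[{\bf W\/}] W. Woess, {\it What is a horocyclic product, and how is it
related to lamplighters?\/}, arXiv:1401.1976 (2014).

\endgroup

\end{document}
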